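\documentclass[12pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\e}{\mathrm{e}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cx}{\leq_{\mathrm{cx}}}
\newcommand{\st}{\leq_{\mathrm{st}}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Convex order for weighted sampling]{Convex order for weighted sampling without replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoeffding proved that the sum of a uniform sample drawn without replacement is smaller, in the convex order, than the sum of a sample drawn with replacement. For unequal weights, Ben-Hamou, Peres and Salez obtained the increasing convex order, assuming that heavier items have larger values. Under their assumption, we prove the full convex order, against independent draws proportional to the inclusion probabilities. We then remove the assumption: for arbitrary weights and non-negative values, the convex order holds once the number of independent draws is Poisson. For samples of at least two items, no number of draws with a smaller variance has this property. For bounded values we obtain a binomial majorant. Finally, we show that size-biased draws need not be negatively associated, which answers a question of the same authors.
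\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Hoeffding \cite{hoeffding}, every convex function of the sum of a uniform sample has a smaller expectation without replacement than with replacement. The two sums have the same mean, so this controls the central moments and both tails of the first sum by those of a sum of independent variables. We look for comparisons of the same strength when the items have unequal weights.

Each item $i\in\{1,\dots,N\}$ has a weight $\omega(i)>0$ and a value $\nu(i)\in\R$, and the weights add up to $1$. We draw the items $\I_1,\dots,\I_N$ one after the other, choosing among the remaining ones with probability proportional to their weights. Let $\J_1,\J_2,\dots$ be independent with law $\omega$. For $1\leq n\leq N$, set
\[
X=\nu(\I_1)+\dots+\nu(\I_n),\qquad Y=\nu(\J_1)+\dots+\nu(\J_n).
\]
Ben-Hamou, Peres and Salez \cite[Theorem 1]{bps} showed that if
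\begin{equation}\label{assume}
\omega(i)>\omega(j)\quad\Longrightarrow\quad\nu(i)\geq\nu(j),
\end{equation}
then $\EE f(X)\leq \EE f(Y)$ for every $f$ that is both non-decreasing and convex. The gap $\EE Y-\EE X$ can be of order $n$, and in that case their inequality does not capture the fluctuations of $X$ around its mean.

To match the means, consider the \emph{inclusion probabilities}
\[
\pi(i)=\PP\left(i\in\{\I_1,\dots,\I_n\}\right).
\]
Let $\K_1,\K_2,\dots$ be independent with law $\pi/n$, and let $\I_1^*,\dots,\I_N^*$ be independent, with $\I_k^*$ distributed as $\I_k$. Define
\[
Z_m=\nu(\K_1)+\dots+\nu(\K_m),\qquad X^*=\nu(\I_1^*)+\dots+\nu(\I_n^*).
\]
We write $\xi\cx\xi'$ if $\EE f(\xi)\leq\EE f(\xi')$ for all convex $f\colon\R\to\R$, and $\xi\st\xi'$ if this holds for all non-decreasing $f$.

\begin{theorem}\label{th:main}
Under \eqref{assume},
\[
X\ \cx\ X^*\ \cx\ Z_n\ \st\ Y.
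\]
\end{theorem}

This contains both Hoeffding's theorem and \cite[Theorem 1]{bps}. The law $\pi/n$ is the best possible choice. Indeed, suppose that the inequality of \cite{bps} holds for all $\nu$ satisfying \eqref{assume} when the $\J_k$ have some other law $q$. Comparing means for the values $\ind_{\{\nu\geq x\}}$ shows that $\nu(\K_1)\st\nu(\J_1)$, so the resulting bound already follows from $X\cx Z_n$.

The next theorem assumes no relation between weights and values. The number $M$ of draws with replacement is now random, and independent of $(\K_k)_{k\geq1}$.

\begin{theorem}\label{th:poisson}
Let $M$ be a Poisson variable with mean $n$. For all weights and all non-negative values,
\begin{equation}\label{eq:poisson}
X\ \cx\ Z_M.
\end{equation}
Conversely, let $n\geq2$. If a random non-negative integer $M$ satisfies \eqref{eq:poisson} for every population with non-negative values, then $\EE M=n$ and $\Var M\geq n$.
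\end{theorem}

Any values can be made non-negative by adding a constant, which only shifts $X$. The converse shows that $X\cx Z_n$ can fail without \eqref{assume}, for every $n\geq 2$. A comparison with exactly $n$ draws does hold if we retain only the range of the values.

\begin{theorem}\label{th:binomial}
For all weights and all values in $[0,1]$,
\[
X\ \cx\ \Bin\left(n,\EE X/n\right).
\]
\end{theorem}

Our last result rules out two further extensions. Part (a) answers a question raised in \cite[Section 2]{bps}.

\begin{theorem}\label{th:negative}\leavevmode
\begin{enumerate}[(a)]
\item There is a population satisfying \eqref{assume} with $\Cov(\nu(\I_{N-1}),\nu(\I_N))>0$. In particular, the sampled values need not be negatively associated.
\item There are weights and a sample size $n$ for which no independent random items $\bL_1,\dots,\bL_n$, whatever their laws, satisfy $X\cx\nu(\bL_1)+\dots+\nu(\bL_n)$ simultaneously for all $\nu$.
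\end{enumerate}
\end{theorem}

\section{Related work}

In survey theory, our scheme is called successive sampling. Kochar and Korwar \cite{kk} showed that the weights of the successive draws decrease stochastically, and Yu \cite{yu} refined the resulting comparisons between $\pi/n$ and $\omega$. The last inequality in Theorem \ref{th:main} follows from their work. The middle one concerns independent variables. It is due to Hoeffding \cite{hoeffding56} in the Bernoulli case, and comparisons of this kind are known in risk theory \cite{frostig}. The new part of Theorem \ref{th:main} is $X\cx X^*$.

Such decoupling inequalities usually come from negative association \cite{shao}, which holds for uniform sampling \cite{jp}. Theorem \ref{th:negative}(a) shows that this argument is unavailable here. Similarly, compound Poisson and binomial majorants are classical for independent summands \cite{bggs,hoeffding56}, and they would transfer to $X$ if the inclusion indicators were negatively associated. However, Alexander \cite{alexander} found weights for which two of these indicators have positive covariance. For the pivotal method, a different scheme with unequal probabilities, a variance comparison with $Z_n$ appears in \cite{crg} and tail bounds appear in \cite{fh}.

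\begin{remark}[Tail bounds]
Let $\Delta=\max\nu-\min\nu$. By Theorem \ref{th:binomial}, $X$ is sub-Gaussian with variance factor $\Delta^2n/4$, in place of the term $4\Delta^2n$ in \cite[Theorem 2]{bps}. We do not address the additional gain obtained there as $n/N\to1$. The convex order also gives more than Chernoff's method. Let the values lie in $[0,1]$, with $0<\EE X<n$, and let $B\sim\Bin(n,\EE X/n)$. Then
\[
\PP(X\geq k)\leq \e\,\PP(B\geq k),\qquad k=1,\dots,n.
\]
Indeed, as in \cite{bentkus}, log-concavity provides $\theta>0$ with $\PP(B\geq x)\leq\PP(B\geq k)\e^{-\theta(x-k)}$ for all $x$, and it remains to apply Markov's inequality to $(X-k+1/\theta)_+$.
\end{remark}

\begin{remark}[Signed values]
Inequality \eqref{eq:poisson} can fail for values of both signs. If $n=1$ and the values $\pm1$ are equally likely, then $\EE|Z_M|<1=\EE|X|$. Nevertheless, for Poisson $M$ and all real values,
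\[
X-\EE X\ \cx\ 2\,(Z_M-\EE Z_M).
\]
To see this, let $\bar X_\pm$ and $\bar Z_\pm$ be the centred sums for the positive and negative parts of $\nu$. By convexity and Theorem \ref{th:poisson}, $\EE f(\bar X_+-\bar X_-)$ is at most the average of $\EE f(2\bar Z_+)$ and $\EE f(-2\bar Z_-)$. Both are at most $\EE f(2\bar Z_+-2\bar Z_-)$, because $\bar Z_+$ and $\bar Z_-$ are independent. We do not know the best constant in place of $2$.
\end{remark}

\subsection*{Organization}
Section \ref{sec:coupling} couples the samples drawn from a population before and after one item is deleted. Sections \ref{sec:main} to \ref{sec:negative} prove the four theorems in order.

\section{The coupling}\label{sec:coupling}

We use the classical representation by exponential clocks \cite{gordon}. Give the items independent exponential clocks with rates $\omega(i)$. Listing the items by increasing clock produces $(\I_1,\dots,\I_N)$. Multiplying all rates by a constant has no effect, so our examples will use unnormalized weights. For a function $\varphi$ on the items and a set $A$ of items, we write $\varphi(A)=\sum_{i\in A}\varphi(i)$. We also set $V_k=\{k,\dots,N\}$.

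Let $R=\{\I_n,\dots,\I_N\}$, and let $\rho$ be the law of $\I_n$. For each item $i$, let $P_i$ be the law of
\[
\Phi(i)=\begin{cases}\I_n&\text{if } i\in R,\\ i&\text{if } i\notin R.\end{cases}
\]
Let $\nu_R$ be the function equal to $\nu$ outside $R$, and to the constant $\sum_{j\in R}\omega(j)\nu(j)/\omega(R)$ on $R$.

\begin{lemma}\label{lem:kernel}
Given $\I_1=i$, the sequence $(\I_2,\dots,\I_n)$ is a weighted sample of size $n-1$ from the other items, with inclusion probabilities $\pi^i:=\pi-P_i$. Moreover,
\begin{gather}
P_i(j)\leq\rho(j)\quad\text{for } j\neq i,\label{eq:rho}\\
\sum_i\omega(i)P_i=\omega,\label{eq:stationary}\\
\sum_jP_i(j)\nu(j)=\EE\,\nu_R(i).\label{eq:average}
\end{gather}
\end{lemma}

\begin{proof}
The conditional law of $(\I_2,\dots,\I_n)$ is clear from the definition. A sample with this law can also be obtained, without conditioning, by ignoring the clock of $i$. The first $n-1$ items are then $\{\I_1,\dots,\I_n\}\setminus\{\Phi(i)\}$, and $\Phi(i)$ always belongs to $\{\I_1,\dots,\I_n\}$. This identifies the inclusion probabilities. Inequality \eqref{eq:rho} is immediate. Conditioning on $\I_1$ gives $\pi=\sum_i\omega(i)(\delta_i+\pi-P_i)$, which is \eqref{eq:stationary}. Finally, given $R$, the item $\I_n$ is chosen in $R$ proportionally to $\omega$, which gives \eqref{eq:average}.
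\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

By \eqref{assume}, we may label the items so that $\omega$ and $\nu$ are both non-decreasing. Write $X_m=\nu(\I_1)+\dots+\nu(\I_m)$. The following property will replace negative association.

\begin{proposition}\label{prop:negative}
For $1\leq m,\ell<N$, the law of $X_m$ given $\I_{m+1}>\ell$ is stochastically smaller than its law given $\I_{m+1}\leq\ell$.
\end{proposition}

We will condition on the clock of $\I_{m+1}$, which leads to H\'ajek's rejective sampling \cite{hajek}. For $t>0$ and sets of items $B,U$, let
\[
y_j(t)=\e^{\omega(j)t}-1,\qquad y^B(t)=\prod_{j\in B}y_j(t),\qquad e_s(U,t)=\sum_{B\subset U,\ |B|=s}y^B(t).
\]
For $0\leq s\leq|U|$, let $Q_{U,s,t}$ be the law on $s$-subsets of $U$ proportional to $y^B(t)$, and let $\gamma_s(U,t)$ be the mean of $\omega(B)$ under this law. Set
\[
\beta_s(U,t)=\frac{e_{s-1}(U,t)}{e_s(U,t)},
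\]
with $\beta_0=0$, and $\beta_s=+\infty$ if $s>|U|$. Under $Q_{U,s,t}$, the odds $\PP(j\in B)/\PP(j\notin B)$ of an item $j\in U$ are $y_j(t)\beta_s(U\setminus\{j\},t)$. The first two parts of the next lemma are standard, and are used in the same way in \cite{yu}.

\begin{lemma}\label{lem:beta}\leavevmode
\begin{enumerate}[(i)]
\item $\beta_s(U,t)$ is non-decreasing in $s$.
\item $\beta_s(U,t)$ does not increase when an item is added to $U$, or when an item of $U$ is replaced by one with a larger label.
\item If $U\subset V_{k+1}$, then $y_k(t)\beta_s(U,t)$ is non-increasing in $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Newton's inequality $e_{s-2}e_s\leq e_{s-1}^2$. Let $1\leq s\leq|U|$ and $j\in U$, and let primes refer to $U\setminus\{j\}$. By the same inequality,
\[
\beta_s(U,t)=\frac{e'_{s-1}+y_je'_{s-2}}{e'_s+y_je'_{s-1}}
\]
is a non-increasing function of the variable $y_j\geq0$. This proves (ii), since adding an item amounts to raising its variable from $0$. By homogeneity, $y_k\beta_s(U,t)$ is the ratio $e_{s-1}/e_s$ evaluated at $(y_j/y_k)_{j\in U}$. For $j>k$, the function $y_j/y_k$ is non-decreasing in $t$, because $(\log y_j)'=\omega(j)/(1-\e^{-\omega(j)t})$ increases with $\omega(j)$. This proves (iii).
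\end{proof}

\begin{lemma}\label{lem:scan}
Let $B,B'$ be random sets of items with the same fixed size. Suppose that, for all $k$,
\[
\PP(k\in B'\mid B'\setminus V_k=b')\leq\PP(k\in B\mid B\setminus V_k=b)
\]
whenever $|b|=|b'|$ and both conditions have positive probability. Then $\varphi(B)\st\varphi(B')$ for every non-decreasing function $\varphi$ on the items.
\end{lemma}

\begin{proof}
Decide the membership of $k=1,\dots,N$ in turn, using the same uniform variable for both sets at each step. When the two sets have received equally many items, $B'$ receives the next one only if $B$ does. Hence $|B'\setminus V_k|\leq|B\setminus V_k|$ for all $k$. Thus, for every $r$, the $r$-th smallest element of $B'$ is at least the $r$-th smallest element of $B$.
\end{proof}

We record two consequences, for $U=V_{k+1}$ and $1\leq s\leq|U|$:
\begin{gather}
\gamma_s(U,t)\text{ is non-decreasing in }t,\label{eq:gamma-t}\\
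\gamma_s(U,t)-\gamma_{s-1}(U,t)\geq\omega(k).\label{eq:gamma-s}
\end{gather}
Indeed, under $Q_{U,s,t}$ and given $B\setminus V_j=b$, the odds of $j\in U$ are $y_j(t)\beta_{s-|b|}(V_{j+1},t)$. So \eqref{eq:gamma-t} follows from Lemmas \ref{lem:beta}(iii) and \ref{lem:scan}. By Lemma \ref{lem:beta}(i), no inclusion probability decreases when the size goes from $s-1$ to $s$. The increments add up to $1$ and all weights in $U$ are at least $\omega(k)$, which gives \eqref{eq:gamma-s}.

\begin{lemma}\label{lem:next}
For $0\leq s\leq N-k$, let $\kappa_{k,s,t}$ be the law on $V_k$ proportional to $i\mapsto\omega(i)e_s(V_k\setminus\{i\},t)$. This law is stochastically non-increasing in $s$ and in $t$.
\end{lemma}

\begin{proof}
The likelihood ratio $\kappa_{k,s-1,t}(i)/\kappa_{k,s,t}(i)$ is proportional to $\beta_s(V_k\setminus\{i\},t)$, which is non-decreasing in $i$ by Lemma \ref{lem:beta}(ii). This proves the claim for $s$.

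For $t$, we use downward induction on $k$. If $s=0$, the law does not depend on $t$. If $s=N-k$, it is proportional to $\omega(i)/y_i(t)$, and the claim holds because $y_j/y_i$ is non-decreasing in $t$ for $j>i$. In the remaining cases, put $U=V_{k+1}$. For $i\in U$,
\[
e_s(V_k\setminus\{i\},t)=e_s(U\setminus\{i\},t)+y_k(t)e_{s-1}(U\setminus\{i\},t).
\]
Hence $\kappa_{k,s,t}$ is a mixture of the three laws
\[
\delta_k\ \st\ \kappa_{k+1,s,t}\ \st\ \kappa_{k+1,s-1,t},
\]
with coefficients $a_0,a_1,a_2$ that satisfy
\[
\frac{a_1}{a_0}=\frac{\omega(U)-\gamma_s(U,t)}{\omega(k)},\qquad
\frac{a_2}{a_1}=\sum_{i\in U}\kappa_{k+1,s,t}(i)\,y_k(t)\beta_s(U\setminus\{i\},t).
\]
The first ratio is non-increasing in $t$ by \eqref{eq:gamma-t}. So is the second, by the induction hypothesis, since $y_k(t)\beta_s(U\setminus\{i\},t)$ is non-decreasing in $i$ and non-increasing in $t$. As $t$ grows, the mixing law on $\{0,1,2\}$ therefore decreases stochastically. Each of the three ordered components is stochastically non-increasing in $t$, so the mixture is too.
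\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:negative}]
Let $A=\{\I_1,\dots,\I_m\}$, let $I=\I_{m+1}$, and let $T$ be the clock of $I$. For $|a|=m$ and $i\notin a$,
\[
\PP(A=a,\ I=i,\ T\in dt)=\omega(i)\,y^a(t)\,\e^{-t}\,dt.
\]
Given $T=t$, the law of $I$ is thus $\kappa_{1,m,t}$. By Lemma \ref{lem:next}, $\PP(I>\ell\mid T=t)$ is non-increasing in $t$. Hence $T$ is stochastically smaller given $I>\ell$ than given $I\leq\ell$.

Fix $t\leq t'$. Let $(B,J)$ have the law of $(A,I)$ given $\{T=t,I>\ell\}$, and let $(B',J')$ have its law given $\{T=t',I\leq\ell\}$. By coupling the two conditional laws of $T$ monotonically, it is enough to prove that $\nu(B)\st\nu(B')$.

We check the hypothesis of Lemma \ref{lem:scan}. Condition on $B\setminus V_k=b$ and $B'\setminus V_k=b'$, where $|b|=|b'|=m-s$, and put $U=V_{k+1}$. If $s=0$ or $s>|U|$, the two probabilities are equal, so assume $1\leq s\leq|U|$. Given also $J=i$, the odds of $k\in B$ are $0$ if $i=k$, and $y_k(t)\beta_s(U\setminus\{i\},t)$ otherwise. The same holds for $(B',J')$ with $t'$ in place of $t$.

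\emph{Case $k\leq\ell$.} Any possible values $i$ of $J$ and $i'$ of $J'$ satisfy $i>k$ and $i>i'$. By Lemma \ref{lem:beta}(ii) and (iii),
\[
y_k(t')\beta_s(U\setminus\{i'\},t')\leq y_k(t)\beta_s(U\setminus\{i\},t).
\]
The required inequality holds for every such pair $(i,i')$, and so it holds after averaging.

\emph{Case $k>\ell$.} Now $J'<k$, so the odds of $k\in B'$ are
\[
y_k(t')\beta_s(U,t')\leq y_k(t)\beta_s(U,t).
\]
The right-hand side is the odds of $k\in B$ given $J<k$. Given $J\geq k$, every item of $V_k\setminus B$ is an allowed value of $J$. The law of $B\cap V_k$ is then proportional to $c\mapsto y^c(t)\,\omega(V_k\setminus c)$, and the odds of $k\in B$ equal
\[
y_k(t)\beta_s(U,t)\cdot\frac{\omega(U)-\gamma_{s-1}(U,t)}{\omega(k)+\omega(U)-\gamma_s(U,t)}.
\]
The last fraction is at least $1$ by \eqref{eq:gamma-s}. The required inequality thus holds on both $\{J<k\}$ and $\{J\geq k\}$.
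\end{proof}

We also need the following fact about independent sums (see \cite{hoeffding56,frostig}), which we prove for completeness.

\begin{lemma}\label{lem:mix}
Let $\xi_1,\dots,\xi_n$ be independent and bounded, with $\xi_{k+1}\st\xi_k$ for all $k<n$. Let $\zeta_1,\dots,\zeta_n$ be independent, each having the average of the laws of the $\xi_k$. Then $\sum_k\xi_k\cx\sum_k\zeta_k$.
\end{lemma}

\begin{proof}
Let $n\geq2$. Let $a$ be the average of all $n$ laws and $b$ the average of the first $n-1$. Then $a\st b$, and $\xi_n$ has law $c=na-(n-1)b$. Write convolution as a product. By induction on $n$, it suffices to prove $b^{n-1}c\cx a^n$. We have
\[
a^n-b^{n-1}c=(b-a)^2\sum_{j=0}^{n-2}(j+1)\,b^ja^{n-2-j}.
\]
Take two independent pairs $\eta_1\leq\eta_1'$ and $\eta_2\leq\eta_2'$, each with marginals $a$ and $b$. The integral of a convex function $f$ against $(b-a)^2$ is
\[
\EE\left[f(\eta_1'+\eta_2')-f(\eta_1'+\eta_2)-f(\eta_1+\eta_2')+f(\eta_1+\eta_2)\right]\geq0.
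\]
Applying this to the translates of $f$ gives the result.
\end{proof}

We can now prove the theorem. For convex $f$, write
\[
f(x+\nu(i))=f(x+\nu(1))+\sum_{\ell=1}^{N-1}\ind_{\{i>\ell\}}\,g_\ell(x),
\]
where $g_\ell(x)=f(x+\nu(\ell+1))-f(x+\nu(\ell))$ is non-decreasing. By Proposition \ref{prop:negative}, $g_\ell(X_m)$ and $\ind_{\{\I_{m+1}>\ell\}}$ have non-positive covariance. Therefore
\[
X_{m+1}\ \cx\ X_m+\nu(\I^*_{m+1}),
\]
with independent terms on the right. The convex order is preserved by adding an independent variable, so induction gives $X\cx X^*$.

Next, $\I_{k+1}\st\I_k$, as shown in \cite{kk,yu}. Indeed, condition on the first $k-1$ draws, and let $w$ be the remaining weight. For remaining items $i>j$, the probability that $(\I_k,\I_{k+1})=(i,j)$ is $\omega(i)\omega(j)/(w(w-\omega(i)))$, which is at least that of $(j,i)$. Since $\pi/n$ is the average of the laws of $\I_1,\dots,\I_n$, Lemma \ref{lem:mix} gives $X^*\cx Z_n$. It also follows that $\K_1\st\I_1$, and hence $Z_n\st Y$.\hfill\qedsymbol

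\section{Proof of Theorem \ref{th:poisson}}\label{sec:poisson}

Label the items so that $0=:\nu(0)\leq\nu(1)\leq\dots\leq\nu(N)$. The weights are in arbitrary order. We may assume that the convex function $f$ is Lipschitz, by replacing it with the maximum of supporting lines at the finitely many values of $X$.

For $\lambda\in[0,\infty)^N$, let $C_\lambda=\sum_j\nu(j)\eta_j$, where the $\eta_j$ are independent Poisson variables with means $\lambda(j)$. For Poisson $M$, the variable $Z_M$ has the law of $C_\pi$. The function $\Psi(\lambda)=\EE f(C_\lambda)$ has partial derivatives
\[
\Psi_j(\lambda)=\EE\left[f(C_\lambda+\nu(j))-f(C_\lambda)\right].
\]
If $\Pi$ is a Poisson process of rate $1$, then $C_\lambda$ has the law of $\sum_k(\nu(k)-\nu(k-1))\,\Pi(\lambda(V_k))$. Since $x\mapsto f(x+\nu(j))-f(x)$ is non-decreasing, it follows that
\begin{equation}\label{eq:mono}
\lambda(V_k)\geq\lambda'(V_k)\text{ for all }k\quad\Longrightarrow\quad\Psi_j(\lambda)\geq\Psi_j(\lambda')\text{ for all }j.
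\end{equation}

\begin{lemma}\label{lem:path}
With the notation of Lemma \ref{lem:kernel}, for every item $i$,
\[
\Psi(\pi)-\Psi(\pi^i)\geq\sum_jP_i(j)\,\Psi_j(\pi^j).
\]
\end{lemma}

\begin{proof}
Move $\lambda$ from $\pi^i=\pi-P_i$ to $\pi$ one coordinate at a time. Raise coordinate $i$ first, and then the others in decreasing order of their labels. Coordinate $j$ increases by $P_i(j)$, so it suffices to show that $\Psi_j(\lambda)\geq\Psi_j(\pi^j)$ while it is being raised. For $j=i$, this follows from $\lambda\geq\pi^i$ and \eqref{eq:mono}.

Let $j\neq i$. While coordinate $j$ is being raised, the deficit $d=\pi-\lambda$ vanishes at $i$ and on $V_{j+1}$, and $d\leq P_i$. Hence $d\leq\rho$ by \eqref{eq:rho}. If $k>j$, then $d(V_k)=0\leq P_j(V_k)$. If $k\leq j$, then \eqref{eq:rho}, applied now to $P_j$, gives
\[
d(V_k)\leq\rho(V_k)=1-\sum_{l<k}\rho(l)\leq1-\sum_{l<k}P_j(l)=P_j(V_k).
\]
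Thus $\lambda(V_k)\geq\pi^j(V_k)$ for all $k$, and \eqref{eq:mono} applies.
\end{proof}

We prove \eqref{eq:poisson} by induction on $n$, for all populations at once, starting from the empty sample. By Lemma \ref{lem:kernel} and the induction hypothesis,
\[
\EE f(X)\leq\sum_i\omega(i)\,\EE f\left(\nu(i)+C_{\pi^i}\right)=\sum_i\omega(i)\Psi(\pi^i)+\sum_j\omega(j)\Psi_j(\pi^j).
\]
By \eqref{eq:stationary}, the right-hand side equals
\[
\sum_i\omega(i)\Big(\Psi(\pi^i)+\sum_jP_i(j)\Psi_j(\pi^j)\Big),
\]
which is at most $\Psi(\pi)$ by Lemma \ref{lem:path}. This proves \eqref{eq:poisson}.

For the converse, the values $\nu\equiv1$ give $\EE M=n$. We may assume that $\mu_2=\EE[M(M-1)]$ is finite. Let $v,\eta>0$ and $0<\varepsilon<1$, and take the following $n+1$ items:
\begin{itemize}
\item $n-1$ items of weight $1$ and value $1$;
\item one item of weight $\eta(1-\varepsilon)$ and value $0$;
\item one item of weight $\eta\varepsilon$ and value $v$.
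\end{itemize}
As $\eta\to0$, we have $\pi\to(1,\dots,1,1-\varepsilon,\varepsilon)$ and $\PP(X=n-1+v)\to\varepsilon$. Write $Z_M=G+vW$, where $G$ counts the draws among the first $n-1$ items and $W$ the draws of the last item. Separating the cases $W=0$ and $W\geq1$ gives
\[
(Z_M-v)_+\leq(M-v)_++GW+v\binom W2.
\]
We apply \eqref{eq:poisson} to $f(x)=(x-v)_+$ and let $\eta\to0$, to get
\[
\varepsilon(n-1)\leq\EE(M-v)_++\frac{\mu_2}{n^2}\left(\varepsilon(n-1)+\frac{v\varepsilon^2}{2}\right).
\]
Fix $\delta>0$, take $\varepsilon=\delta/v$, divide by $\varepsilon$ and let $v\to\infty$. Since $v\,\EE(M-v)_+\leq\EE[M^2\ind_{\{M>v\}}]\to0$, we obtain $n-1\leq\mu_2(n-1+\delta/2)/n^2$. Letting $\delta\to0$ gives $\mu_2\geq n^2$, that is, $\Var M\geq n$.\hfill\qedsymbol

\section{Proof of Theorem \ref{th:binomial}}\label{sec:binomial}

We again use induction on $n$. For $n=1$, the claim follows from $f(x)\leq(1-x)f(0)+xf(1)$ on $[0,1]$. Let $n\geq2$, let $f$ be convex, and put $\mu=\EE X$. For $b\in\{0,1\}$ and $0\leq x\leq n-1$, define
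\[
F_b(x)=\EE f\left(b+\Bin\left(n-1,\tfrac{x}{n-1}\right)\right).
\]
The second derivative of $F_b$ is a non-negative combination of second differences of $f$, so $F_b$ is convex. We extend it to a convex function on $\R$ by its tangents at $0$ and $n-1$.

By Lemma \ref{lem:kernel}, given $\I_1=i$, the sum of the other $n-1$ sampled values has mean $\mu-\EE\,\nu_R(i)$. The induction hypothesis, the convexity of $f$, and Jensen's inequality for $F_0$ and $F_1$ give
\[
\EE f(X)\leq\EE\sum_i\omega(i)\Big[(1-\nu(i))F_0(\mu-\nu_R(i))+\nu(i)F_1(\mu-\nu_R(i))\Big].
\]
For fixed $R$, the function $\nu_R$ equals $\nu$ outside $R$, and on $R$ it is constant and equal to the weighted average of $\nu$. We may therefore replace $\nu(i)$ by $\nu_R(i)$ in the sum. This yields
\[
\EE f(X)\leq\EE\sum_i\omega(i)H(\nu_R(i)),\qquad H(u):=(1-u)F_0(\mu-u)+uF_1(\mu-u).
\]
It remains to check that $H(u)\leq\EE f(\Bin(n,\mu/n))$ for $0\leq u\leq1$.

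If $0\leq\mu-u\leq n-1$, then $H(u)$ is the expectation of $f$ at a sum of $n$ independent Bernoulli variables with total mean $\mu$. Bernoulli laws are stochastically ordered, so Lemma \ref{lem:mix} applies.

If $\mu-u<0$, then $F_b(\mu-u)=f(b)+(\mu-u)(f(b+1)-f(b))$, and
\[
H(u)=f(0)+\mu\big(f(1)-f(0)\big)+u(\mu-u)\big(f(2)-2f(1)+f(0)\big).
\]
The last term is non-positive. The bound follows because $f(k)\geq f(0)+k(f(1)-f(0))$ for every integer $k$.

The case $\mu-u>n-1$ reduces to the previous one when $f$, $\mu$ and $u$ are replaced by $f(n-\cdot)$, $n-\mu$ and $1-u$.\hfill\qedsymbol

\section{Proof of Theorem \ref{th:negative}}\label{sec:negative}

Both examples contain $h\geq3$ \emph{heavy} items of weight $\log h$, where $h$ is large. The number of heavy clocks exceeding $t$ has law $\Bin(h,h^{-t})$. Hence, for each fixed $r$, the $r$-th largest heavy clock tends to $1$ in probability as $h\to\infty$.

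\smallskip
(a) Add two \emph{light} items of weight $\log2$, and let $\nu$ be the indicator of the heavy items. The number $B$ of light clocks exceeding $1$ has law $\Bin(2,1/2)$. With probability tending to $1$, the item $\I_N$ is light exactly when $B\geq1$, and $\I_{N-1}$ is light exactly when $B=2$. Therefore
\[
\Cov\left(\nu(\I_{N-1}),\nu(\I_N)\right)\longrightarrow\frac14-\frac14\cdot\frac34=\frac1{16}.
\]

\smallskip
(b) Add instead $h$ light items of weight $1/h$, and take $n=h+1$. Let $D\geq1$ be the number of light items in the sample. For $2\leq d\leq h$, we have $D\geq d$ exactly when the $d$-th smallest light clock is below the $(d-1)$-th largest heavy clock. Hence $D$ converges in law to $D_\infty=\max(1,\xi)$, where $\xi$ is Poisson with mean $1$. Moreover, $D-1$ is at most the number of light clocks below the largest heavy clock. That clock has mean at most $(1+\log h)/\log h\leq2$, so $\EE D\leq3$.

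Suppose that suitable $\bL_1,\dots,\bL_n$ exist for every $h$. Comparing means gives $\sum_k\PP(\bL_k=i)=\pi(i)$ for all $i$. The number $D'$ of indices $k$ with $\bL_k$ light is a sum of independent Bernoulli variables, and $D\cx D'$. In particular, $\EE D^2\leq\EE D'^2\leq12$. Along a subsequence, $D'$ converges in law to some $D'_\infty$. By uniform integrability,
\begin{equation}\label{eq:stoploss}
\EE D_\infty=\EE D_\infty',\qquad\EE(D_\infty-j)_+\leq\EE(D_\infty'-j)_+\quad\text{for all }j\geq1.
\end{equation}

Now give value $0$ to the heavy items and independent standard Gaussian values to the light ones. Apply the assumed comparison to $f(x)=|x|$ and average over the values. This gives
\[
\EE\sqrt D\leq\EE\sqrt{D'+2C},
\]
where $C$ counts the pairs $k<l$ such that $\bL_k$ and $\bL_l$ are the same light item. By independence and symmetry,
\[
2\,\EE C\leq\sum_{i\text{ light}}\pi(i)^2=\frac{(\EE D)^2}{h}\longrightarrow0.
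\]
Hence $\EE\sqrt{D_\infty}\leq\EE\sqrt{D_\infty'}$. On the non-negative integers,
\[
\sqrt k=k-\sum_{j\geq1}c_j(k-j)_+,\qquad c_j=2\sqrt j-\sqrt{j-1}-\sqrt{j+1}>0.
\]
All the inequalities in \eqref{eq:stoploss} must therefore be equalities, so $D_\infty$ and $D'_\infty$ have the same law, say $(p_k)$.

By Newton's inequality, the law of a sum of independent Bernoulli variables is log-concave. Passing to the limit gives $p_2^2\geq p_1p_3$. But the law of $D_\infty$ has $(p_1,p_2,p_3)=\e^{-1}(2,\frac12,\frac16)$, for which $p_2^2<p_1p_3$. This is a contradiction.\hfill\qedsymbol

\begin{thebibliography}{99}

\bibitem{alexander} K.~S. Alexander. A counterexample to a correlation inequality in finite sampling. \emph{Ann. Statist.}, 17:436--439, 1989.

\bibitem{bps} A.~Ben-Hamou, Y.~Peres, and J.~Salez. Weighted sampling without replacement. \emph{Braz. J. Probab. Stat.}, 32:657--669, 2018. arXiv:1603.06556.

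\bibitem{bentkus} V.~Bentkus. On Hoeffding's inequalities. \emph{Ann. Probab.}, 32:1650--1673, 2004.

\bibitem{bggs} H.~B\"uhlmann, B.~Gagliardi, H.~U. Gerber, and E.~Straub. Some inequalities for stop-loss premiums. \emph{ASTIN Bull.}, 9:75--83, 1977.

\bibitem{crg} G.~Chauvet and A.~Ruiz-Gazen. A comparison of pivotal sampling and unequal probability sampling with replacement. arXiv:1609.02688, 2016.

\bibitem{fh} D.~P. Foster and S.~Hart. Large deviations inequalities for unequal probability sampling without replacement. arXiv:2411.03955, 2024.

\bibitem{frostig} E.~Frostig. A comparison between homogeneous and heterogeneous portfolios. \emph{Insurance Math. Econom.}, 29:59--71, 2001.

\bibitem{gordon} L.~Gordon. Successive sampling in large finite populations. \emph{Ann. Statist.}, 11:702--706, 1983.

\bibitem{hajek} J.~H\'ajek. Asymptotic theory of rejective sampling with varying probabilities from a finite population. \emph{Ann. Math. Statist.}, 35:1491--1523, 1964.

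\bibitem{hoeffding56} W.~Hoeffding. On the distribution of the number of successes in independent trials. \emph{Ann. Math. Statist.}, 27:713--721, 1956.

\bibitem{hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{jp} K.~Joag-Dev and F.~Proschan. Negative association of random variables with applications. \emph{Ann. Statist.}, 11:286--295, 1983.

\bibitem{kk} S.~C. Kochar and R.~Korwar. On random sampling without replacement from a finite population. \emph{Ann. Inst. Statist. Math.}, 53:631--646, 2001.

\bibitem{shao} Q.-M. Shao. A comparison theorem on moment inequalities between negatively associated and independent random variables. \emph{J. Theoret. Probab.}, 13:343--356, 2000.

\bibitem{yu} Y.~Yu. On the inclusion probabilities in some unequal probability sampling plans without replacement. \emph{Bernoulli}, 18:279--289, 2012.

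\end{thebibliography}

\end{document}
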